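\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Lb}{\underline L}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\bu}{\mathbf u}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfx}{\mathsf x}
\newcommand{\osc}[1]{[\![#1]\!]}

\begin{document}
\parindent=0pt

\title[1D wave--Klein--Gordon with one large field]
{Global existence and scattering for a 1D wave--Klein--Gordon system
with one large field and optimal weight}
\author{Claude}
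\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a wave field \(w\) and a Klein--Gordon field \(v\) on the line,
both driven by the null form \(w_tv_x-w_xv_t\). We prove global existence,
\(t^{-1/2}\) decay of \(v\), and linear scattering for \(H^2\times H^1\) data
with weight \(\la x\ra^s\), for every \(s>\frac12\). Either field may be
arbitrarily large if the other is small enough. The decay estimate fails for
\(s\le\frac12\), and an explicit solution blows up when both fields are large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model problem and main results}

Let \(\Box=\partial_t^2-\partial_x^2\) and \(Q_{01}(w,v)=w_tv_x-w_xv_t\).
We study the Cauchy problem
\begin{equation}\label{eq:sys}
\begin{gathered}
 \Box w=Q_{01}(w,v),\qquad (\Box+1)v=Q_{01}(w,v),\\
 (w,w_t,v,v_t)|_{t=0}=(w_0,w_1,v_0,v_1).
\end{gathered}
\end{equation}
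The two fields are measured separately, by
\[
 A=\|\la x\ra^s(w_0',w_1)\|_{H^1},\qquad
 B=\|\la x\ra^sv_0\|_{H^2}+\|\la x\ra^sv_1\|_{H^1}.
\]
We denote by \(w^0\) and \(v^0\) the free wave and the free Klein--Gordon
solution with the same data.

\begin{theorem}\label{thm:main}
Let \(s>\frac12\) and \(M\ge1\). There are \(\varepsilon_0,C>0\), depending
only on \(s\) and \(M\), with the following property. If
\[
 A\le M,\qquad B\le M,\qquad AB\le\varepsilon_0,
\]
then \eqref{eq:sys} has a unique global solution in
\(C([0,\infty);H^2_{\rm loc})\cap C^1([0,\infty);H^1_{\rm loc})\).
It is smooth if the data are smooth, and
\begin{equation}\label{eq:main}
 |v(t,x)|\le CB(1+t+|x|)^{-1/2},\qquad |w-w^0|\le C\min\{A,B\}.
\end{equation}
Moreover, there are a free wave \(w_\infty\) and a free Klein--Gordon solution
\(v_\infty\) such that, as \(t\to\infty\),
\[
 \|\partial_{t,x}(w-w_\infty)\|_{L^2_x}
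 +\|\partial_{t,x}(v-v_\infty)\|_{L^2_x}+\|v-v_\infty\|_{L^2_x}\to0 .
\]
\end{theorem}

The range of \(s\) cannot be enlarged, and the smallness of \(AB\) cannot be
dropped.

\begin{theorem}\label{thm:sharp}
Let \(\varepsilon,\Lambda>0\).
\begin{enumerate}
\item[(i)] For \(s=\frac12\), there are smooth data with \(A\le\varepsilon\)
and \(0<B\le\varepsilon\) whose solution is global and satisfies
\(\sup t^{1/2}|v|\ge\Lambda B\).
\item[(ii)] For \(0\le s<\frac12\) and any integer \(k\ge0\), there are
\(C_c^\infty\) data with
\(\|\la x\ra^s(w_0,w_1,v_0,v_1)\|_{H^k}\le\varepsilon\) whose solution either
breaks down in finite time or satisfies \(\sup|v|\ge\Lambda\).
\item[(iii)] There are \(C_c^\infty\) data whose solution breaks down in finite
time.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (i) and (ii) disprove the bound \eqref{eq:main} for \(s\le\frac12\).
We do not decide whether small data in that range can actually blow up.
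We also do not claim that \(H^2\times H^1\) is the least possible regularity.
\end{remark}

\subsection{Relevant results}

The small-data theory of wave--Klein--Gordon systems in three dimensions
includes the works of Georgiev \cite{Ge}, Katayama \cite{Ka}, and
Ionescu--Pausader \cite{IP}. Hyperboloids were introduced for the
Klein--Gordon equation by Klainerman \cite{Kl}. For two dimensions, see
Stingo \cite{St} and Dong \cite{Do}. Large-data results for systems of this
type were obtained by Fang--Wang--Yang \cite{FWY}, who allow a large Maxwell
field, and by Cai--Dong--Li--Zhao \cite{CDLZ}.

In one dimension, Luli--Yang--Yu \cite{LYY} proved small-data global existence
for semilinear wave systems with null forms, using weights \(\la x\ra^s\) with
\(s>1\). Cha--Shao \cite{CS} proved stability of traveling waves for such
systems. Ma \cite{Ma} treated small, non-compactly supported data for a
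wave--Klein--Gordon system whose wave equation has the source \(v^3\).

The closest work is that of Zhao \cite{Zh}, which to our knowledge is the only
earlier global result for \eqref{eq:sys}. It gives global existence and
\(|w|+t^{1/2}|v|\lesssim\varepsilon\) for smooth data supported in \([-1,1]\),
with both fields of size \(\varepsilon\) in \(H^{N+2}\times H^{N+1}\),
\(N\ge6\). Theorem~\ref{thm:main} contains that theorem. It removes the support
condition, uses six fewer derivatives, allows one large field, and adds
scattering.

We take from \cite{Zh} the potential \(\phi\), the substitution
\(V=e^{\phi/2}v\), and the bound for \(\phi\pm w\) along characteristics.
Our exterior estimate combines null weights as in \cite{LYY}, Alinhac's ghost
weight \cite{Al}, and a hierarchy of weights in the spirit of
Dafermos--Rodnianski \cite{DR}. The spaces \(X_\pm\) below are of the type
introduced by Bourgain \cite{Bo} and Klainerman--Machedon \cite{KM}.

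\subsection{Main difficulties and proof strategy}

Let \(\tau=\sqrt{t^2-x^2}\). With \(\log\tau\) as time, the left- and
right-moving parts of \(\partial w\) are coupled through a coefficient of size
\(\tau^{1/2}\), and the coupling is resonant. The energy method of \cite{Zh}
handles this using a pointwise bound on the boost derivative of \(v\). No such
bound is available when \(s\) is near \(\frac12\).

We write the wave equation as a skew-symmetric system plus a remainder.
The remainder is small only in \(L^2\) along null lines, so we need a maximal
estimate for the wave along its characteristics. Lemma~\ref{lem:principal}
provides it with an arbitrarily small power loss. On thin strips the system
becomes a unitary ODE for each frequency, and the phase \(e^{\pm i\tau}\) of
\(v\) controls the time regularity of its fundamental matrix.

Every term that suffers this loss gains a larger power of \(\tau\). The terms
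without gain form a loop of strength \(O(AB)\), which is why only the product
has to be small. We organize the argument as an estimate for the difference of
two solutions. Applied to boosts of one solution, it propagates fractional
regularity. Applied to translates, it gives the decay in \(t\).

\subsection{Organization of the paper}
Sections~\ref{sec:pre} and~\ref{sec:system} contain the linear estimates and
the reformulation of the system. Sections~\ref{sec:boot}--\ref{sec:close}
solve the problem above a hyperbola. Section~\ref{sec:ext} treats the region
below it, and Section~\ref{sec:decay} completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}
\subsection{Coordinates and conventions}

Put \(\xi=t+x\) and \(\eta=t-x\). In the forward cone write
\(\xi=e^{\sigma+y}\), \(\eta=e^{\sigma-y}\), \(\tau=e^\sigma\), and
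\[
 L=\partial_\sigma+\partial_y=2\xi\partial_\xi,\qquad
 \Lb=\partial_\sigma-\partial_y=2\eta\partial_\eta,\qquad \nabla=(L,\Lb).
\]
Then \(L\Lb=\tau^2\Box\) and \(Q_{01}(w,v)=2(w_\eta v_\xi-w_\xi v_\eta)\).
The system is invariant under translations, under the boosts
\(y\mapsto y+h\), and under the reflection \((w,v)(t,x)\mapsto-(w,v)(t,-x)\).

We use the standard local theory. Data in \(H^2_{\rm loc}\times H^1_{\rm loc}\)
on a spacelike curve give a unique local solution, with finite speed of
propagation. It continues, together with any higher regularity, as long as it
is locally bounded in \(C^1\).

We fix the parameters
\[
 \alpha=\min\Bigl\{\frac{2s-1}5,\frac1{100}\Bigr\},\quad \gamma=\frac\alpha2,\quad
 \beta=\frac\gamma{200},\quad \kappa=\frac\beta{100},\quad
 \delta=\frac{\kappa\gamma}{100},\quad b=\frac12+\delta .
\]
A \emph{slab} is an interval \(I=[\sigma_1,\sigma_2]\subset[0,\infty)\) of
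length at most \(1\), and \(T=e^{\sigma_1}\). The norms \(\|\cdot\|_2\),
\(\|\cdot\|_\infty\), \(H^\theta\) are taken in \(y\). The norms \(L^2\),
\(L^\infty\), \(C^\theta\), \(L^pH^\theta\) are taken on \(I\times\R\).
A hat denotes the Fourier transform in \(y\), with dual variable \(\nu\).
The Littlewood--Paley projections in \(y\) are \(\Pi_{\le\lambda}\),
\(\Pi_{>\lambda}\), \(\Pi_\lambda\). Splitting at a frequency and using
Bernstein's inequality gives
\begin{equation}\label{eq:holder}
 \|f\|_{C^{1/2+\theta}}\lesssim\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty H^\theta},
 \qquad0\le\theta<\tfrac12 .
\end{equation}

We also use van der Corput's lemma \cite[Chapter VIII]{Ste}. Suppose that
\(|\Phi^{(k)}|\ge\lambda\) on an interval \(J\), where either \(k=2\), or
\(k=1\) and \(\Phi'\) is monotone. Then
\(|\int_Je^{i\Phi}a|\lesssim\lambda^{-1/k}(\sup_J|a|+\int_J|a'|)\).

\subsection{Energy inequalities for the Klein--Gordon equation}

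Let \(\omega=(\tau^2+\nu^2)^{1/2}\). For a function \(f(\sigma,y)\), set
\(F_f=L\Lb f+\tau^2f\) and \(e_f=\omega^{-1/2}(|\hat f_\sigma|+\omega|\hat f|)\).
Define
\begin{gather*}
 E_\theta(f;\sigma)=\|\la\nu\ra^{1/2+\theta}e_f\|_{L^2_\nu},\qquad
 K(f;\sigma)=\|\la\nu\ra^{1/2-\beta}\omega^\beta e_f\|_{L^2_\nu},\\
 K_I(f)=\sup_IK(f;\sigma)+\|F_f\|_{L^2}.
\end{gather*}
Note that \(E_0\le K\le\tau^\beta E_0\). On a slab, put
\[
 f^\lo=\Pi_{\le T}f,\qquad Sf=\partial_\sigma f^\lo,\qquad
 R_+f=Lf-Sf,\qquad R_-f=\Lb f-Sf .
\]
We measure \(R_\pm f\) by the flux norm
\[
 \|R_\pm f\|_\fl=\|R_\pm f\|_{L^2}
 +\sup_y\|R_\pm f(\sigma,y\pm\sigma)\|_{L^2_\sigma(I)} .
\]

\begin{lemma}\label{lem:kg}
Let \(\sigma\ge\sigma_0\ge0\) and \(0<\theta\le\theta'\le\frac12\). Then
\begin{align}
 K(f;\sigma)&\lesssim e^{\beta(\sigma-\sigma_0)}K(f;\sigma_0)
 +\int_{\sigma_0}^\sigma e^{\beta(\sigma-\sigma')}\|F_f\|_2\,d\sigma',
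 \label{eq:K}\\
 E_\theta(f;\sigma)&\lesssim E_\theta(f;\sigma_0)
 +\int_{\sigma_0}^\sigma e^{-(\theta'-\theta)\sigma'}\|F_f\|_{H^{\theta'}}\,d\sigma'.
 \label{eq:E}
\end{align}
On every slab,
\begin{gather}
 T^{1/2}\|f\|_{L^\infty}+T^{-1/2}\|Sf\|_{L^\infty}
 \lesssim\min\{\sup_IK,\ \sup_IE_\theta\},\label{eq:sup}\\
 \|R_\pm f\|_\fl\lesssim
 \min\{K_I(f),\ T^{-\theta}(\sup_IE_\theta+\|F_f\|_{L^2H^\theta})\}.
 \label{eq:flux}
\end{gather}
\end{lemma}

\begin{proof}
The quantity
\(\omega^{-1}|\hat f_\sigma|^2+\omega|\hat f|^2
+\omega_\sigma\omega^{-2}\operatorname{Re}(\hat f_\sigma\bar{\hat f})\)
is comparable to \(e_f^2\). Its derivative is
\((\omega_\sigma\omega^{-2})_\sigma\operatorname{Re}(\hat f_\sigma\bar{\hat f})
+O(\omega^{-1/2}|\hat F_f|e_f)\), and
\(|(\omega_\sigma\omega^{-2})_\sigma|\lesssim e^{-\sigma}\). Therefore
\[
 e_f(\sigma)\lesssim e_f(\sigma_0)
 +\int_{\sigma_0}^\sigma\omega^{-1/2}|\hat F_f|\,d\sigma'.
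\]
This gives \eqref{eq:K} and \eqref{eq:E}, because
\(\omega\ge\max\{\tau,\la\nu\ra\}\) and
\(\omega(\sigma)\le e^{\sigma-\sigma'}\omega(\sigma')\).
Cauchy--Schwarz in \(\nu\) gives \eqref{eq:sup}.

Next, integrate the identity
\[
 \partial_\sigma(f_\sigma^2+f_y^2+\tau^2f^2)-2\partial_y(f_\sigma f_y)
 =2\tau^2f^2+2F_ff_\sigma
\]
on one side of a null line. This bounds
\(\int((f_\sigma\pm f_y)^2+\tau^2f^2)\,d\sigma\) along the line by the largest
energy on \(I\) plus \(\|F_f\|_{L^2}^2\). Apply this to \(f-f^\lo\) and to
\(T^{-1}\partial_yf^\lo\). Both come from \(f\) by Fourier multipliers of size
\(O(|\nu|/\omega)\), and \eqref{eq:flux} follows.
\end{proof}

To exploit oscillation, let \(\Theta=\int_{\sigma_1}^\sigma\omega\) and
\(a_\pm=e^{\mp i\Theta}\omega^{-1/2}(\hat f_\sigma\pm i\omega\hat f)\). Then
\begin{equation}\label{eq:chirp}
 \hat f=\sum_\pm\frac{\pm a_\pm e^{\pm i\Theta}}{2i\omega^{1/2}},\qquad
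 \hat f_\sigma=\frac12\sum_\pm\omega^{1/2}a_\pm e^{\pm i\Theta},
\end{equation}
and \(|\partial_\sigma a_\pm|\lesssim e_f+\omega^{-1/2}|\hat F_f|\).
On the support \(|\nu|\le2T\) of \(\widehat{f^\lo}\), we have
\(\omega\sim T\), \(\Theta_{\sigma\sigma}\sim T\), and \(\omega-|\nu|\gtrsim T\).
There the supremum and variation of \(a_\pm\) on \(I\) are \(O(a_f^*)\), where
\[
 a_f^*(\nu)=1_{|\nu|\le2T}\Bigl(e_f(\sigma_1,\nu)
 +T^{-1/2}\int_I|\hat F_f|\,d\sigma\Bigr).
\]
By definition and Cauchy--Schwarz,
\begin{equation}\label{eq:astar}
 \|\la\nu\ra^{1/2-\beta}a_f^*\|_{L^2_\nu}\lesssim T^{-\beta}K_I(f),\qquad
 \int_{|\nu|\le\lambda}a_f^*\lesssim(\lambda/T)^\beta K_I(f)\quad(\lambda\ge1).
\end{equation}

\subsection{Spaces for the wave field}

Write \(f^\pm(\sigma,y)=f(\sigma,y\mp\sigma)\). On a slab, define
\[
 \|G\|_{N_\pm}=\|1_IG^\pm\|_{L^2_yH^{b-1}_\sigma(\R)},\qquad
 \|f\|_{X_\pm}=\|f(\sigma_1)\|_2+\|(\partial_\sigma\mp\partial_y)f\|_{N_\pm}.
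\]
Pairs are measured in \(X=X_+\times X_-\) and \(N=N_+\times N_-\).

Since \(0<1-b<\frac12\), indicators of intervals, \(C^{1/2}\) functions and
\(H^b\) functions are multipliers on \(H^{1-b}(\R)\), hence on \(H^{b-1}(\R)\).
Thus \(\|f\|_{X_\pm}\) is equivalent, uniformly in \(I\), to the norm of
\(f^\pm\) in the restriction space \(L^2_yH^b_\sigma(I)\). Duality and the
embedding \(H^b\subset L^\infty\) give, for intervals \(J\subset I\),
\begin{equation}\label{eq:basic}
\begin{gathered}
 \|gG\|_{N_\pm}\lesssim\|g\|_{C^{1/2}}\|G\|_{N_\pm},\qquad
 \Bigl|\iint_{J\times\R}Gf\Bigr|\lesssim\|G\|_{N_\pm}\|f\|_{X_\pm},\\
 \|G\|_{N_\pm}\lesssim\|G\|_{L^2},\qquad
 \bigl\|\sup_I|f^\pm|\bigr\|_2\lesssim\|f\|_{X_\pm}.
\end{gathered}
\end{equation}
The last bound implies the transversal estimates
\begin{equation}\label{eq:bilinear}
 \|PQ\|_{L^2}\lesssim\|P\|_{X_+}\|Q\|_{X_-},\qquad
 \|Q\,R_\pm f\|_{L^2}\lesssim\|Q\|_{X_\mp}\|R_\pm f\|_\fl .
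\end{equation}

For a coefficient \(m\) on \(I\times\R\), put
\[
 \osc m=\int\sup_\zeta\Bigl|\int_Ie^{-i\zeta\sigma}\hat m(\sigma,\nu)\,d\sigma\Bigr|\,d\nu
 +T^{-1/2}\|m\|_{L^\infty}.
\]
Van der Corput's lemma with \(k=2\), \eqref{eq:chirp} and \eqref{eq:astar} give
\begin{equation}\label{eq:oscS}
 \Bigl|\int_Ie^{-i\zeta\sigma}\widehat{Sf}\,d\sigma\Bigr|\lesssim a_f^*(\nu),
 \qquad \osc{Sf}\lesssim\int a_f^*\lesssim K_I(f).
\end{equation}

\begin{lemma}\label{lem:tri}
We have \(\|mQ\|_{N_\pm}\lesssim T^{2\delta}\osc m\|Q\|_{X_\mp}\).
\end{lemma}

\begin{proof}
Let \(\tilde m(\zeta,\nu)\) be the space-time Fourier transform of \(1_Im\).
Up to a constant,
\[
 \iint1_Im\,e^{i\zeta\sigma}f_1(y+\sigma)f_2(y-\sigma)
 =\iint\tilde m(\nu_2-\nu_1-\zeta,-\nu_1-\nu_2)\hat f_1(\nu_1)\hat f_2(\nu_2).
\]
By Young's inequality this is \(O(\osc m\|f_1\|_2\|f_2\|_2)\).
Since \(b>\frac12\), an element of \(L^2_yH^b_\sigma\) is an integrable
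superposition of functions \(e^{i\zeta\sigma}f(y)\). Hence \(1_I(mQ)^\pm\) has
norm \(O(\osc m\|Q\|_{X_\mp})\) in \(L^2_yH^{-b}_\sigma\). Its \(L^2\) norm is
at most \(T^{1/2}\) times that bound. Interpolate, giving the \(L^2\) bound the
exponent \(2\delta/b<4\delta\).
\end{proof}

\section{The coupled system in hyperbolic coordinates}\label{sec:system}

The wave equation is the compatibility condition for Zhao's potential,
\[
 \phi_\xi=(1+v)w_\xi,\qquad \phi_\eta=(v-1)w_\eta .
\]
We regard \(\phi\) as part of the solution \(\bu=(w,v,\phi)\). Set
\begin{gather*}
 p=Lw,\qquad q=\Lb w,\qquad P=e^{v/2}p,\qquad Q=e^{-v/2}q,\\
 g=e^{-\phi/2},\qquad V=e^{\phi/2}v,\qquad Z_\pm=\phi\pm w .
\end{gather*}
The definition of \(\phi\) gives
\begin{equation}\label{eq:Z}
 \Lb Z_+=vq,\qquad LZ_-=vp,\qquad
 \partial_y(Z_+,Z_-)=(P,Q)+O\bigl(|v|(|P|+|Q|)\bigr),
\end{equation}
the last for bounded \(v\). On a slab, abbreviate \(S=SV\), \(R_\pm=R_\pm V\),
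and let \(c=\frac12gS\).

\begin{lemma}\label{lem:system}
There are smooth functions \(h_j\) of \((\phi,V)\), with
\(h_1,h_4=\frac12g^2+O(V)\), such that
\begin{equation}\label{eq:reduced}
 \Lb P=cQ+G_+,\qquad LQ=-cP+G_-,\qquad F_V=VH,
\end{equation}
where
\begin{align*}
 G_+&=h_1VSQ+h_2R_+Q+h_3VPQ,\\
 G_-&=h_4VSP+h_5R_-P+h_6VPQ,\\
 H&=h_7SP+h_8SQ+h_9R_-P+h_{10}R_+Q+h_{11}PQ .
\end{align*}
\end{lemma}

\begin{proof}
The system reads \(\Lb p=Lq=F_v=\frac12(qLv-p\Lb v)\). Hence
\[
 \Lb P=\tfrac12e^v(Lv)Q,\qquad LQ=-\tfrac12e^{-v}(\Lb v)P .
\]
The first two equations follow on inserting
\[
 Lv=g(S+R_+)-\tfrac12(1+v)vp,\qquad \Lb v=g(S+R_-)+\tfrac12(1-v)vq .
\]
We also have \(L\Lb\phi=\frac12(p\Lb v+qLv)+v\Lb p\) and
\(L\phi\,\Lb\phi=(v^2-1)pq\). The product rule then gives
\begin{equation}\label{eq:gauge}
 F_V=\tfrac14v(3-v)p\,\Lb V+\tfrac14v(3+v)q\,LV-\tfrac14(1+3v^2)pqV,
\end{equation}
which is the gauged equation of \cite[Lemma 3.2]{Zh}. Since \(v=gV\), it has
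the stated form.
\end{proof}

\section{Bootstrap estimates}\label{sec:boot}
\subsection{Energy norms and the interior problem}

Let \(\tau_0=e^{\sigma_0}\). Cauchy data in \(H^2_{\rm loc}\times H^1_{\rm loc}\)
on \(\sigma=\sigma_0\) are called \emph{admissible} if \(p,q\in L^1(\R)\) and
\[
 \|(P,Q)\|_{H^\gamma}<A_0,\qquad E_\gamma(V;\sigma_0)<B_0,\qquad
 \|\phi\|_\infty+\|w\|_\infty<M_0 .
\]
For two solutions \(\bu\) and \(\tilde\bu\), write \(\Delta f=f-\tilde f\).
On a slab, define
\begin{gather*}
 \sfa_I=\sup_I\|\Delta(P,Q)\|_2,\qquad \sfk_I=K_I(\Delta V),\qquad
 \sfz_I=T^\beta\|\Delta(\phi,w)\|_{L^\infty},\\
 \sfd_I=\sfa_I+\sfk_I+\sfz_I,\qquad \sfx_I=\|\Delta(P,Q)\|_X .
\end{gather*}
Let \(D_0\) be the value of \(\sfd_I\) for \(I=\{\sigma_0\}\).

\begin{proposition}\label{prop:int}
For each \(M_0\ge1\) there is \(\varepsilon_1>0\) with the following property.
Let \(A_0,B_0\in(0,M_0]\) satisfy \(A_0B_0\le\varepsilon_1\), and let \(\tau_0\)
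be sufficiently large. Then admissible data give a solution for all
\(\sigma\ge\sigma_0\). Any two such solutions satisfy, on every slab in
\([\sigma_0,\infty)\),
\begin{equation}\label{eq:lip}
 \sfd_I+\sfx_I\lesssim T^{3\beta}\tau_0^{-2\beta}D_0 .
\end{equation}
\end{proposition}

Until the end of Section~\ref{sec:close}, implicit constants depend only on
\(s\) and \(M_0\). We choose \(\tau_0\) last, depending also on \(A_0\) and
\(B_0\). In particular, a negative power of \(\tau_0\) may be assumed smaller
than \(A_0\), \(B_0\) and \(A_0B_0\).

\subsection{Bootstrap assumptions and pointwise bounds}

Suppose first that \(p,q,v,v_\sigma\) are compactly supported at \(\sigma_0\).
Let \(\bu^h\) denote the translate of \(\bu\) by \(h\) in \(y\).
On \([\sigma_0,\sigma^*]\) we assume that \(\|\phi\|_\infty\le2M_0\), and that on
every slab
\begin{equation}\label{eq:boot}
 \sfd_I+\sfx_I\le
 \begin{cases}T^{4\beta}&\text{for the pair }(\bu,0),\\
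 T^{4\beta}|h|^\gamma&\text{for the pairs }(\bu,\bu^h),\ |h|\le1.\end{cases}
\end{equation}
Since \(\Pi_{\le\lambda}\) is a convolution in \(y\), it follows that
\begin{equation}\label{eq:tails}
\begin{gathered}
 \|(P,Q)\|_X\le T^{4\beta},\qquad
 \|\Pi_{>\lambda}(P,Q)\|_X\lesssim\lambda^{-\gamma}T^{4\beta},\\
 \|F_V\|_{L^2H^{3\gamma/4}}\lesssim T^{4\beta}.
\end{gathered}
\end{equation}
Write \(Q^\flat=\Pi_{\le T^{1/4}}Q\) and \(Q^\sharp=Q-Q^\flat\), and likewise
for \(P\).

\begin{proposition}\label{prop:unif}
Under the bootstrap assumptions, the following hold on every slab.
\begin{enumerate}
\item[(a)] We have \(E_{\gamma/2}(V)\lesssim B_0\) and
\begin{gather*}
 T^{1/2}\|V\|_{L^\infty}+T^{-1/2}\|S\|_{L^\infty}\lesssim B_0,\qquad
 \|V-V^\lo\|_{L^\infty}\lesssim T^{-(1+\gamma)/2},\\
 \|R_\pm\|_\fl\lesssim T^{-\gamma/3},\qquad \int\la\nu\ra^{\gamma/4}a_V^*\lesssim1 .
\end{gather*}
\item[(b)] We have \(\|(P,Q)\|_{H^{\gamma/2}}\lesssim A_0\),
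\(\|\phi\|_\infty\le\frac32M_0\), and \(\|g\|_{C^{(1+\gamma)/2}}\lesssim1\).
\item[(c)] We have \(\|Q^\sharp\|_{X_-}\lesssim T^{-\gamma/4+4\beta}\),
\(\|\nabla Q^\flat\|_{L^2}\lesssim T^{1/2}\), and
\[
 |Q^\flat(\sigma,y)-Q^\flat(\sigma_1,y-\sigma+\sigma_1)|\lesssim T^{-1/10}.
\]
The symmetric bounds hold for \(P\).
\item[(d)] We have \(\|H\|_{L^2}\lesssim A_0B_0T^{1/2}\) and
\(K_I(V)\lesssim T^\beta\).
\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$ \emph{Bounds for \(V\).} By \eqref{eq:E} and \eqref{eq:tails},
\(E_{\gamma/2}(V)\lesssim B_0+\tau_0^{-\gamma/4+4\beta}\lesssim B_0\).
The rest of (a) follows from Lemma~\ref{lem:kg}, \eqref{eq:tails} and
Cauchy--Schwarz in \(\nu\).

$\bullet$ \emph{Bounds for the wave.} Differentiate the transport equations in
\eqref{eq:Z} in \(y\), project, and integrate. Since
\(|v|\lesssim\tau^{-1/2}\), we get for \(\sigma\le\sigma'\) and \(\lambda\ge1\)
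\begin{equation}\label{eq:frozen}
 \|\Pi_{\le\lambda}(P^+(\sigma')-P^+(\sigma))\|_2
 +\|\Pi_{\le\lambda}(Q^-(\sigma')-Q^-(\sigma))\|_2
 \lesssim\lambda\tau^{-1/2+4\beta}.
\end{equation}
If \(\lambda^4\le\tau_0\), then \(\|\Pi_\lambda(P,Q)\|_2\) exceeds its initial
value by at most \(C\tau_0^{-1/5}\). If \(\lambda^4>\tau_0\), use
\eqref{eq:tails} up to \(\tau=\lambda^4\) and \eqref{eq:frozen} afterwards.
This gives \(\|\Pi_\lambda(P,Q)\|_2\lesssim\lambda^{-\gamma+16\beta}\).
Summing, \(\|(P,Q)\|_{H^{\gamma/2}}\lesssim A_0+\tau_0^{-\gamma/16}\lesssim A_0\).

By the last bound in \eqref{eq:basic}, the integrals of \(|p|\) and \(|q|\)
along transversal null segments in the slab are \(O(T^{4\beta})\). So
\(\|Z_\pm\|_\infty\) increases by \(O(T^{-1/2+4\beta})\) on each slab, which
proves the bound on \(\phi\).

At fixed \(\sigma\), both \(\phi\) and \(V\) are bounded in \(C^{1/2}(\R)\),
and such functions multiply \(H^{\gamma/2}\). Hence
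\(\|\nabla g\|_{H^{\gamma/2}}\lesssim1\), and \eqref{eq:holder} completes (b).

$\bullet$ \emph{Remaining bounds.} The three estimates in (c) follow from
\eqref{eq:tails}, from \eqref{eq:reduced} and \eqref{eq:bilinear}, and from
\eqref{eq:frozen} with Bernstein's inequality, respectively.
By \eqref{eq:bilinear}, \(\|H\|_{L^2}\lesssim A_0B_0T^{1/2}+T^{8\beta}\).
Thus \(\|F_V\|_{L^2}\lesssim1\), and (d) follows from \(K\le\tau^\beta E_0\).
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

All solutions in this section satisfy the bootstrap assumptions, and we work on
one slab.

\subsection{The principal wave system}

\begin{lemma}\label{lem:principal}
Let \((\mathcal P,\mathcal Q)\in X\), and put
\(\Gamma=(\Lb\mathcal P-c\mathcal Q,\ L\mathcal Q+c\mathcal P)\). Then
\[
 \|(\mathcal P,\mathcal Q)\|_X\lesssim
 T^{2\kappa}\bigl(\sup_I\|(\mathcal P,\mathcal Q)\|_2+\|\Gamma\|_N\bigr).
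\]
\end{lemma}

\begin{proof}
$\bullet$ \emph{Coefficients independent of \(y\).}
Let \(\ell=T^{-\kappa}\) and \(y_j=j\ell\). Denote by \(c_j,g_j,S_j\) the
functions of \(\sigma\) obtained by setting \(y=y_j\). First replace \(c\) by
\(c_j\). At each frequency \(\mu\), the Fourier transforms of
\((\mathcal P^+,\mathcal Q^-)\) solve an ODE with the skew-Hermitian matrix
\[
 \begin{pmatrix}0&c_je^{-2i\mu\sigma}\\-c_je^{2i\mu\sigma}&0\end{pmatrix}.
\]
Its fundamental matrix \(\mathcal U\), with \(\mathcal U(\sigma_1)\) the identity,
is unitary, and \(|\mathcal U'|\lesssim T^{1/2}\). Each entry of \(\mathcal U'\)
is \(\pm\frac12g_jk\), where \(k=S_je^{\mp2i\mu\sigma}u\) and \(u\) is an entry
of \(\mathcal U\). We claim that
\begin{equation}\label{eq:log}
 \Bigl|\int_Ie^{-i\zeta\sigma}k\,d\sigma\Bigr|\lesssim\log T
 \qquad\text{uniformly in }\zeta,\mu .
\end{equation}

Insert \eqref{eq:chirp} and fix \(\nu\). The phase \(\Phi\) is \(\pm\Theta\) plus
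a linear function, so \(|\Phi''|\gtrsim T\). Let \(\sigma_*\) minimize
\(|\Phi'|\) on \(I\). The set \(|\sigma-\sigma_*|\le T^{-1/2}\) contributes
\(O(a_V^*(\nu))\). On an interval where \(|\sigma-\sigma_*|\sim d\ge T^{-1/2}\),
we have \(|\Phi'|\gtrsim Td\). There the amplitude \(\omega^{1/2}a_\pm u\) has
supremum and variation \(O(Td\,a_V^*(\nu))\). By van der Corput's lemma with one
derivative, this interval also contributes \(O(a_V^*(\nu))\). There are
\(O(\log T)\) dyadic values of \(d\), and \(\int a_V^*\lesssim1\).
This proves \eqref{eq:log}.

Use \eqref{eq:log} for \(|\zeta|\le T\), and \(\|k\|_{L^2(I)}\lesssim T^{1/2}\)
for \(|\zeta|>T\). We obtain \(\|1_Ik\|_{H^{b-1}}\lesssim T^\delta\log T\), and
therefore \(\|\mathcal U\|_{H^b(I)}\lesssim T^{2\delta}\).
Now \(H^b\) is an algebra which acts on \(H^{b-1}\). Variation of constants,
followed by integration in \(\mu\), gives
\begin{equation}\label{eq:ode}
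 \|(\mathcal P,\mathcal Q)\|_X\lesssim T^{4\delta}
 \bigl(\|(\mathcal P,\mathcal Q)(\sigma_1)\|_2
 +\|(\Lb\mathcal P-c_j\mathcal Q,L\mathcal Q+c_j\mathcal P)\|_N\bigr).
\end{equation}

$\bullet$ \emph{Freezing the coefficient.}
Let \(\chi_j(y)=\chi((y-y_j)/\ell)\) be a smooth, compactly supported partition
of unity. Let \(\tilde\chi_j\) be a similar cutoff with
\(\tilde\chi_j\chi_j=\chi_j\). Then
\[
 2\tilde\chi_j(c-c_j)=\tilde\chi_j(g-g_j)S+g_j\tilde\chi_j(S-S_j).
\]
Proposition~\ref{prop:unif}(b) gives
\(\|\tilde\chi_j(g-g_j)\|_{C^{1/2}}\lesssim\ell^{\gamma/2}\).
The Fourier transform of \(\tilde\chi_j(y)(e^{i\nu(y-y_j)}-1)\) has \(L^1\) norm
\(O(\min\{1,\ell|\nu|\})\). So \eqref{eq:oscS} and
Proposition~\ref{prop:unif}(a) give
\[
 \osc{\tilde\chi_j(S-S_j)}\lesssim\int\min\{1,\ell|\nu|\}\,a_V^*\lesssim\ell^{\gamma/4}.
\]
By Lemma~\ref{lem:tri}, multiplication by \(\tilde\chi_j(c-c_j)\) maps
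\(X_\mp\) to \(N_\pm\) with norm \(O(T^{2\delta}\ell^{\gamma/4})\).
Apply \eqref{eq:ode} to \(\chi_j(\mathcal P,\mathcal Q)\).
Since \(6\delta<\kappa\gamma/4\), the term containing \(c-c_j\) is absorbed, and
\[
 \|\chi_j(\mathcal P,\mathcal Q)\|_X\lesssim T^{4\delta}
 \bigl(\|\chi_j(\mathcal P,\mathcal Q)(\sigma_1)\|_2
 +\|\chi_j'(\mathcal P,\mathcal Q)\|_{L^2}+\|\chi_j\Gamma\|_N\bigr).
\]

$\bullet$ \emph{Summation.}
Each null segment in the slab meets \(O(\ell^{-1})\) of the supports of the
\(\chi_j\), and \(\|\chi_j\|_{C^{1/2}}\lesssim\ell^{-1/2}\). Hence
\[
 \|f\|_{X_\pm}^2\lesssim\ell^{-1}\sum_j\|\chi_jf\|_{X_\pm}^2,\qquad
 \sum_j\|\chi_j\Gamma\|_N^2\lesssim\ell^{-2}\|\Gamma\|_N^2 .
\]
The total loss is \(\ell^{-3/2}T^{4\delta}\le T^{2\kappa}\).
\end{proof}

\subsection{Variation of the coefficient}

The next lemma gains a power of \(T\) because the high frequencies of the wave
are small, while its low frequencies are not resonant.

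\begin{lemma}\label{lem:nonres}
For any functions \(f\) and \(m\) on the slab,
\[
 \|m\,(Sf)\,Q\|_{N_+}+\|m\,(Sf)\,P\|_{N_-}\lesssim
 K_I(f)\bigl(T^{-\beta/5}\|m\|_{L^\infty}+T^{-\gamma/5}\|\nabla m\|_{L^\infty L^2}\bigr).
\]
\end{lemma}

\begin{proof}
We treat the first term and normalize \(K_I(f)=1\). By \eqref{eq:holder},
\eqref{eq:oscS} and Lemma~\ref{lem:tri}, the part \(Q^\sharp\) contributes
\(O(T^{2\delta-\gamma/4+4\beta}\|m\|_{C^{1/2}})\), which is acceptable.

For \(Q^\flat\), solve \(\Lb\psi=Sf\) with \(\psi(\sigma_1)=0\). The phases
\(\pm\Theta-\nu\sigma\) have monotone derivatives of modulus \(\gtrsim T\), so
\(|\hat\psi|\lesssim T^{-1/2}a_f^*\). In particular
\(\|\psi\|_{L^\infty}\lesssim T^{-1/2}\). Let \(z\) have frequency
\(O(T^{1/4})\). Split \(\psi\) at \(|\nu|=T^{1/2}\). Estimate the low part in
\(L^\infty\) and the high part in \(L^2\), using \eqref{eq:astar} and
Bernstein's inequality for \(z\). This gives
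\[
 \|\psi z\|_2\lesssim T^{-1/2}(T^{-\beta/2}+T^{-1/8})\|z\|_2
 \lesssim T^{-1/2-\beta/2}\|z\|_2 .
\]
Write \(m(Sf)Q^\flat=\Lb Y-\psi\,\Lb(mQ^\flat)\), where \(Y=\psi mQ^\flat\).
By Proposition~\ref{prop:unif}(c) and \(\|Q^\flat\|_{L^\infty}\lesssim T^{1/8}\),
\begin{gather*}
 \|\psi\,\Lb(mQ^\flat)\|_{L^2}\lesssim
 T^{-\beta/2}\|m\|_{L^\infty}+T^{-3/8}\|\nabla m\|_{L^\infty L^2},\\
 \|Y\|_{L^\infty L^2}\lesssim T^{-1/2-\beta/2}\|m\|_{L^\infty}.
\end{gather*}
Also \(\|m(Sf)Q^\flat\|_{L^2}\lesssim T^{1/2}\|m\|_{L^\infty}\), which bounds
\(\|\Lb Y\|_{L^2}\). The norm of \(1_I\partial_\sigma Y^+\) in
\(L^2_yH^{-1}_\sigma\) is \(O(\|Y\|_{L^\infty L^2})\). Splitting the
\(\sigma\)-frequency at \(\rho=T^{1+\beta/2}\), we get
\[
 \|\Lb Y\|_{N_+}\lesssim\rho^b\|Y\|_{L^\infty L^2}+\rho^{b-1}\|\Lb Y\|_{L^2}.
\]
The resulting coefficient of \(\|m\|_{L^\infty}\) is
\(O(T^{-\beta/4+2\delta})\), and that of \(\|\nabla m\|_{L^\infty L^2}\) is
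\(O(T^{-3/8})\). The lemma follows.
\end{proof}

\subsection{Estimates for differences}

We drop the subscript \(I\).

\begin{lemma}\label{lem:diff}
For two solutions, we have
\((\Lb\Delta P-c\Delta Q,\ L\Delta Q+c\Delta P)=\Gamma_1+\Gamma_2\), where
\begin{equation}\label{eq:Gamma}
 \|\Gamma_1\|_{L^2}\lesssim A_0\sfk,\qquad
 \|\Gamma_2\|_N\lesssim T^{-\beta/5}(\sfd+\sfx).
\end{equation}
Moreover,
\begin{equation}\label{eq:DH}
 \|\Delta H\|_{L^2}\lesssim T^{1/2}\bigl(B_0\sfa+A_0\sfk+T^{-\beta}(\sfd+\sfx)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:kg} and the definitions give
\begin{gather*}
 T^{1/2}\|\Delta V\|_{L^\infty}+T^{-1/2}\|\Delta S\|_{L^\infty}
 +\|\Delta R_\pm\|_\fl\lesssim\sfk,\\
 \|\Delta h_j\|_{L^\infty}+\|\Delta g\|_{L^\infty}\lesssim T^{-\beta}\sfd,\qquad
 \|\nabla\Delta g\|_{L^\infty L^2}\lesssim\sfd .
\end{gather*}
To prove \eqref{eq:DH}, estimate the first two terms of \(H\) in
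\(L^\infty\times L^2\). By \eqref{eq:bilinear}, the other three contribute
\(O(T^{8\beta}(\sfd+\sfx))\).

For \eqref{eq:Gamma}, it suffices by symmetry to treat
\(\Lb\Delta P-c\Delta Q=(\Delta c)\tilde Q+\Delta G_+\).

$\bullet$ \emph{The term \((\Delta c)\tilde Q\).}
Write \(2\Delta c=(\Delta g)SV+\tilde g\,S\Delta V\). Apply
Lemma~\ref{lem:nonres} to each part, using \(K_I(V)\lesssim T^\beta\) for the
first. Both parts belong to \(\Gamma_2\).

$\bullet$ \emph{The term \(h_1VSQ\).}
The piece \(\Delta(h_1VS)\tilde Q\) has \(L^2\) norm
\(O(A_0\sfk+T^{-\beta}\sfd)\). In the other piece,
\(h_1VS=\frac12g^2V^\lo S+O(T^{-\gamma/2})\). We claim that
\(\osc{V^\lo S}\lesssim T^{-\gamma/4}\). Given this, Lemma~\ref{lem:tri} places
\(h_1VS\Delta Q\) in \(\Gamma_2\).

To prove the claim, insert \eqref{eq:chirp} into both factors and symmetrize in
their frequencies \(\nu_1,\nu_2\). For signs \(\iota_1,\iota_2\), the phase is
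\(\iota_1\Theta_1+\iota_2\Theta_2\). Apart from the frequency cutoffs, the
amplitude is a constant times
\[
 (\omega_1\omega_2)^{-1/2}(\iota_1\omega_2+\iota_2\omega_1)\,
 a_{\iota_1}(\nu_1)a_{\iota_2}(\nu_2).
\]
For equal signs, van der Corput's lemma gains \(T^{-1/2}\). For opposite signs,
the prefactor is \(O((|\nu_1|+|\nu_2|)/T)\). Now use
\(\int\la\nu\ra^{\gamma/4}a_V^*\lesssim1\) and \(\|V^\lo S\|_{L^\infty}\lesssim1\).

$\bullet$ \emph{The term \(h_2R_+Q\).}
By \eqref{eq:bilinear}, the pieces where \(\Delta\) falls on \(h_2\) or \(Q\)
have \(L^2\) norm \(O(T^{-\gamma/3+4\beta}(\sfd+\sfx))\). In
\((\Delta R_+)\tilde Q\), decompose \(\tilde Q\) by
Proposition~\ref{prop:unif}(c). It is the sum of \(\tilde Q^\sharp\), a function
of \(y-\sigma\) with \(L^2(\R)\) norm \(O(A_0)\), and a remainder of size
\(O(T^{-1/10})\). Therefore
\(\|(\Delta R_+)\tilde Q\|_{L^2}\lesssim(A_0+T^{-\gamma/5})\sfk\).

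$\bullet$ \emph{The term \(h_3VPQ\).}
By \eqref{eq:bilinear}, its difference has \(L^2\) norm
\(O(T^{-1/2+8\beta}(\sfd+\sfx))\).
\end{proof}

\section{Bootstrap improvement}\label{sec:close}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
$\bullet$ \emph{Inequalities on one slab.}
Consider two solutions that satisfy the bootstrap assumptions.
Lemmas~\ref{lem:principal} and~\ref{lem:diff} give
\(\sfx\lesssim T^{2\kappa}(\sfd+T^{-\beta/5}\sfx)\). Hence
\begin{equation}\label{eq:x}
 \sfx\lesssim T^{2\kappa}\sfd .
\end{equation}
The coefficient \(c\) cancels in the \(L^2\) energy identity for
\(\Delta(P,Q)\). By \eqref{eq:basic}, \eqref{eq:Gamma} and \eqref{eq:x},
\[
 \sfa^2\le\|\Delta(P,Q)(\sigma_1)\|_2^2+CA_0\sfk\sfa+CT^{-\beta/10}\sfd^2 .
\]
Consequently
\begin{equation}\label{eq:a}
 \sfa\le\|\Delta(P,Q)(\sigma_1)\|_2+C(A_0\sfk+T^{-\beta/20}\sfd).
\end{equation}
Since \(\Delta F_V=(\Delta V)H+\tilde V\Delta H\),
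Proposition~\ref{prop:unif} and \eqref{eq:DH} give
\begin{equation}\label{eq:DF}
 \|\Delta F_V\|_{L^2}\lesssim B_0^2\sfa+A_0B_0\sfk+T^{-\beta/2}\sfd .
\end{equation}
Finally, integrate \eqref{eq:Z} along characteristics as in the proof of
Proposition~\ref{prop:unif}. This shows that \(\|\Delta Z_\pm\|_\infty\)
increases by \(O(T^{-1/4}\sfd)\) on the slab.

$\bullet$ \emph{Summation over slabs.}
Let \(\bar\sfa=\sup_IT^{-2\beta}\sfa_I\), and define
\(\bar\sfk,\bar\sfz,\bar\sfd\) in the same way. Put \(d=\tau_0^{-2\beta}D_0\).
Sum \eqref{eq:a} over consecutive unit slabs, and insert \eqref{eq:DF} in
\eqref{eq:K}. All the sums are geometric, so
\begin{gather*}
 \bar\sfa\lesssim d+A_0\bar\sfk+\tau_0^{-\beta/20}\bar\sfd,\qquad
 \bar\sfz\lesssim d+\tau_0^{-1/5}\bar\sfd,\\
 \bar\sfk\lesssim d+B_0^2\bar\sfa+A_0B_0\bar\sfk+\tau_0^{-\beta/2}\bar\sfd .
\end{gather*}
Substitute the first inequality into the third. The coefficient of
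\(\bar\sfk\) becomes \(O(A_0B_0)\). For small \(\varepsilon_1\) and large
\(\tau_0\), we conclude that \(\bar\sfd\lesssim d\). With \eqref{eq:x}, this
proves \eqref{eq:lip}.

$\bullet$ \emph{Closing the bootstrap.}
Admissibility gives \(D_0\lesssim\tau_0^\beta\) for \((\bu,0)\), and
\(D_0\lesssim\tau_0^\beta|h|^\gamma\) for \((\bu,\bu^h)\). For large \(\tau_0\),
\eqref{eq:boot} therefore holds initially, and \eqref{eq:lip} improves it by a
factor \(\frac12\). The bound on \(\phi\) was improved in
Proposition~\ref{prop:unif}. For compactly supported \(H^2\times H^1\) data the
bootstrap quantities are continuous in \(\sigma^*\), so the bounds hold
throughout the lifespan.

For such data we also have \(D_0\le C_{\bu}|h|\). Then \eqref{eq:lip} bounds
\(\partial_y(P,Q)\) and \(\partial_y\nabla V\) in \(L^2(\R)\) on bounded
intervals of \(\sigma\). Thus \((w,v)\) stays bounded in \(C^1\) there, and the
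solution is global.

$\bullet$ \emph{General admissible data.}
Multiply \(p,q,v,v_\sigma\) by a cutoff \(\chi(y/n)\), and recover \(w\) and
\(\phi\) from their values at \(y=0\). Since \(p,q\in L^1\), the new data
converge in all the norms that define admissibility. They are therefore
admissible for large \(n\). By finite propagation, the corresponding solutions
eventually agree on each compact set. By \eqref{eq:lip}, they form a Cauchy
sequence in the slab norms. The limit is the required solution, and it inherits
all the estimates above.
\end{proof}

\section{The exterior region and global existence}\label{sec:ext}

From now on, implicit constants may depend on \(s\), \(M\) and \(\tau_0\).
We normalize \(w(0,0)=\phi(0,0)=0\). Write \(w=w^0+w^1\), \(v=v^0+v^1\), and
\(G=Q_{01}(w,v)\). Let \(\phi^0\) be the potential of the solution \((w^0,0)\).

\subsection{Weighted estimates}

Consider \(\mathcal E=\{t\ge0,\ \eta\le\tau_0+2\}\), with coordinates
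\[
 r=\xi+\tau_0+3,\qquad u=\tau_0+3-\eta .
\]
Here \(1\le u\le r\), and \(r-u=2t\). We have \(\Box=-4\partial_r\partial_u\) and
\(G=2(w_rv_u-w_uv_r)\). Set
\[
 m_1=r^{1+4\alpha},\qquad m_2=u^{1+5\alpha},\qquad
 |f|_*^2=f^2+r^{-5\alpha}(f_r^2+f_u^2).
\]
Define
\begin{align*}
 \mathcal W(f)^2&=\int\sup_um_1|f_r|_*^2\,dr+\int\sup_rm_2|f_u|_*^2\,du,\\
 \mathcal V(f)^2&=\sup_{\mathcal C}\int_{\mathcal C}
 (m_1|f_r|_*^2+m_2|f|_*^2)\,dr+(m_2|f_u|_*^2+m_1|f|_*^2)\,du,\\
 \mathcal N(f)^2&=\iint_{\mathcal E}m_1m_2|f|_*^2\,dr\,du .
\end{align*}
The supremum is over curves in \(\mathcal E\) along which \(r\) and \(u\) are
nondecreasing. Since \(|fh|_*\lesssim|f|_*|h|_*\), we have
\begin{equation}\label{eq:null}
 \mathcal N(Q_{01}(f,h))\lesssim\mathcal W(f)\mathcal V(h).
\end{equation}

\begin{proposition}\label{prop:ext}
If \(A,B\le M\) and \(AB\) is small enough, the solution exists in
\(\mathcal E\), and
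\[
 \mathcal W(w^0)\lesssim A,\qquad\mathcal V(v^0)\lesssim B,\qquad
 \mathcal N(G)+\mathcal W(w^1)+\mathcal V(v^1)\lesssim AB .
\]
\end{proposition}

\begin{proof}
We work in bounded truncations \(\{r\le r^*,\ t\le t^*\}\). The estimates are
uniform in the truncation. Note that \(1+5\alpha\le2s\).

The derivatives \(w^0_r\) and \(w^0_u\) depend only on \(r\) and \(u\),
respectively, so \(\mathcal W(w^0)\lesssim A\). Let
\[
 \vartheta(z)=z^{-1-\alpha}
 +z^{2s}\bigl((w^0_r)^2+(w^0_{rr})^2+(w^0_u)^2+(w^0_{uu})^2\bigr)(z).
\]
Then \(\int_1^\infty\vartheta\lesssim1\). For \(\Lambda\ge1\), introduce the
ghost weight \(\varpi=\exp(-\Lambda\int_u^r\vartheta)\). It satisfies
\[
 e^{-C\Lambda}\le\varpi\le1,\qquad
 \varpi_r=-\Lambda\vartheta(r)\varpi,\qquad \varpi_u=\Lambda\vartheta(u)\varpi .
\]
A subscript \(\varpi\) on a norm means that \(\varpi\) is inserted next to
\(m_1\) and \(m_2\), once in each term. Put \(n=\mathcal N_\varpi(G)\).
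The data of \(w^1\) and \(v^1\) vanish. The only nonzero datum of their first
derivatives is \(G|_{t=0}\), and \(\|r^sG|_{t=0}\|_{L^2}\lesssim AB\).
Constants below are independent of \(\Lambda\) unless indicated.

$\bullet$ \emph{The wave field.} Integrate
\[
 -\partial_u\bigl(\varpi(w^1_r)^2\bigr)
 =-\Lambda\vartheta(u)\varpi(w^1_r)^2+\tfrac12\varpi w^1_rG
 \le\frac{\varpi G^2}{\Lambda\vartheta(u)}
\]
in \(u\). Treat \(w^1_u\) in the same way, and then repeat for the derivatives
of \(w^1\), noting that \(r^{-5\alpha}\) decreases in \(r\). Since
\(1/\vartheta(u)\le m_2\) and \(1/\vartheta(r)\le m_1\), we obtain
\begin{equation}\label{eq:W}
 \mathcal W_\varpi(w^1)\lesssim AB+\Lambda^{-1/2}n .
\end{equation}

$\bullet$ \emph{The Klein--Gordon field.}
If \((\Box+1)f=J\), then for any weights \(\mathsf A,\mathsf B\),
\begin{multline*}
 \partial_r(4\mathsf Bf_u^2+\mathsf Af^2)-\partial_u(4\mathsf Af_r^2+\mathsf Bf^2)\\
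 =4\mathsf B_rf_u^2-4\mathsf A_uf_r^2+(\mathsf A_r-\mathsf B_u)f^2
 +2J(\mathsf Af_r-\mathsf Bf_u).
\end{multline*}
We integrate this over the past of a curve \(\mathcal C\).

First take \(f=v^1_r\) or \(f=v^1_u\), with
\[
 \mathsf A=\varpi r^{1-\alpha}u^{5\alpha},\qquad
 \mathsf B=\varpi r^{-\alpha}u^{1+5\alpha}.
\]
Then \(\mathsf A_r\le\mathsf B_u\),
\(\mathsf A_u=(5\alpha/u+\Lambda\vartheta(u))\mathsf A\), and
\(-\mathsf B_r=(\alpha/r+\Lambda\vartheta(r))\mathsf B\). The source is absorbed
by Cauchy--Schwarz, since \(u\mathsf A=r\mathsf B=\varpi r^{-5\alpha}m_1m_2\).
Thus the flux and the good bulk terms are \(O((AB+n)^2)\).
Because \(\mathsf A/u\ge\varpi r^{4\alpha}\), this controls
\(\iint\varpi r^{4\alpha}(v^1_{ru})^2\). The equation \(v^1=4v^1_{ru}+G\) now gives
\[
 \iint\varpi r^{4\alpha}(v^1)^2\lesssim(AB+n)^2 .
\]
Next take \(f=v^1\), \(\mathsf A=\varpi m_1\), \(\mathsf B=\varpi m_2\).
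The only bad bulk term is the one just estimated. The source is absorbed by the
terms containing \(\vartheta\). Altogether,
\begin{equation}\label{eq:V}
 \mathcal V_\varpi(v^1)^2
 +\Lambda\iint\varpi\bigl(\vartheta(u)m_1|v^1_r|_*^2+\vartheta(r)m_2|v^1_u|_*^2\bigr)
 \lesssim(AB+n)^2 .
\end{equation}
The same computation with \(\Lambda=1\) and no source gives
\(\mathcal V(v^0)\lesssim B\).

$\bullet$ \emph{Closing the estimate.} Expand
\[
 G=Q_{01}(w^0,v^0)+Q_{01}(w^0,v^1)+Q_{01}(w^1,v^0)+Q_{01}(w^1,v^1).
\]
We have \(m_1|w^0_r|_*^2\lesssim\vartheta(r)\) and
\(m_2|w^0_u|_*^2\lesssim\vartheta(u)\). So the second term is controlled by the
bulk integral in \eqref{eq:V}. For the others use \eqref{eq:null},
\eqref{eq:W} and \eqref{eq:V}. We obtain
\[
 n\le C(AB+\Lambda^{-1/2}n)+C_\Lambda(AB+n)^2 .
\]
Fix \(\Lambda\) large. For small \(AB\), continuity in \(t^*\) gives
\(n\lesssim AB\). The norms \(\mathcal W\) and \(\mathcal V\) control
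\(H^2\times H^1\) norms on time slices, so the solution extends to all of
\(\mathcal E\).
\end{proof}

The same bounds hold in the reflected region \(\mathcal E'\). On a line
\(r=\text{const}\), we have \(\int v^2du\lesssim B^2r^{-1-4\alpha}\) and
\(\int v_u^2du\lesssim B^2r^{-1+\alpha}\). Also, a finite \(\mathcal W\) norm
makes the first derivatives integrable along null lines. By Sobolev's
inequality and the definition of \(\phi\), we get in
\(\mathcal E\cup\mathcal E'\)
\begin{equation}\label{eq:extpt}
 |v|\lesssim B(1+t+|x|)^{-1/2},\qquad |w-w^0|+|\phi-\phi^0|\lesssim AB .
\end{equation}

\subsection{Traces on the hyperbola}

For \(h\in[0,1]^2\), write \(f_h(\xi,\eta)=f(\xi+h_1,\eta+h_2)\).
Let \(f\) have \(\mathcal W\) or \(\mathcal V\) norm at most \(1\) in
\(\mathcal E\) and \(\mathcal E'\). On \(\sigma=\sigma_0\) we have
\(dy=d\xi/\xi=-d\eta/\eta\). The flux bounds on translates of this hyperbola
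therefore give
\[
 \|e^{2\alpha|y|}\nabla f_h\|_2
 +\|e^{-\alpha|y|/2}\nabla(\partial_{t,x}f)_h\|_2\lesssim1 .
\]
In the case of \(\mathcal V\), they also give
\(\|e^{2\alpha|y|}f_h\|_2+\|(\partial_{t,x}f)_h\|_2\lesssim1\).

On a unit interval near \(y=j\), it follows that \(\nabla f_h\) has \(L^2\) norm
\(O(e^{-2\alpha|j|})\) and \(H^1\) norm \(O(e^{2|j|})\). Since
\(\gamma=\alpha/2\), its \(H^\gamma\) norm decays exponentially in \(|j|\).
On the same interval, the \(L^2\) norm of \(\nabla(f_h-f_{h'})\) is at most a
constant times
\[
 \min\{e^{-2\alpha|j|},\,|h-h'|e^{\alpha|j|/2}\}\le|h-h'|^{3/4}e^{-\alpha|j|/8}.
\]
Summing over \(j\), we obtain
\begin{equation}\label{eq:trace}
 \|\nabla f_h\|_{L^1\cap H^\gamma}\lesssim1,\qquad
 \|\nabla(f_h-f_{h'})\|_{L^1\cap L^2}\lesssim|h-h'|^{3/4}.
\end{equation}
In the case of \(\mathcal V\), the corresponding \(L^2\) bounds hold for \(f_h\)
and \(f_h-f_{h'}\).

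Apply \eqref{eq:trace} to \(w^0,v^0,w^1,v^1\). Recall that \(C^{1/2}(\R)\)
multiplies \(H^\gamma\), and that \(E_\gamma\) is equivalent to the
\(H^{1+\gamma}\times H^\gamma\) norm at fixed \(\sigma\). On \(\sigma=\sigma_0\)
we find
\begin{gather}
 \|(P,Q)(\bu_h)-\nabla w^0_h\|_{H^\gamma}+E_\gamma(V_h-v^0_h;\sigma_0)\lesssim AB,
 \label{eq:close}\\
 D_0(\bu_h,\bu_{h'})\lesssim|h-h'|^{3/4},\qquad
 K(V_h-V_{h'};\sigma_0)\lesssim B|h-h'|^{3/4}.\label{eq:transl}
\end{gather}
Here the \(L^\infty\) part of \(D_0\) comes from the \(L^1\) bound in
\eqref{eq:trace} and the local Lipschitz bound at \(y=0\).

\subsection{Global existence}

The free solutions satisfy
\begin{equation}\label{eq:free}
 \|\nabla w^0_h\|_{H^\gamma}+\|w^0_h\|_\infty+\|\phi^0_h\|_\infty\le C_sA,\qquad
 E_\gamma(v^0_h;\sigma_0)\le C_sB
\end{equation}
on \(\sigma=\sigma_0\), with \(C_s\) \emph{independent of \(\tau_0\)}. Indeed,
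apply \eqref{eq:trace} on the hyperbola \(\tau=1\). After that, \(Lw^0_h\) and
\(\Lb w^0_h\) are merely translated in \(y\), and \eqref{eq:E} applies to
\(v^0_h\). The supremum bounds follow from d'Alembert's formula and
\(s>\frac12\).

We choose the constants in the following order. Put \(M_0=C_sM+1\), and take
\(\varepsilon_1\le1\) from Proposition~\ref{prop:int}. Fix one \(\tau_0\) that
works for both choices
\[
 (A_0,B_0)=(M_0,\varepsilon_1/M_0),\qquad(A_0,B_0)=(\varepsilon_1/M_0,M_0).
\]
Finally take \(\varepsilon_0\) small. Since
\(\min\{A,B\}\le\varepsilon_0^{1/2}\), the bounds \eqref{eq:extpt},
\eqref{eq:close} and \eqref{eq:free} show that all the \(\bu_h\) are admissible
for one of these choices. So are the solutions \((w^0,0)\) and \((0,v^0)\).

The regions \(\mathcal E\), \(\mathcal E'\) and \(\{\tau\ge\tau_0\}\) cover
\(\{t\ge0\}\). Propositions~\ref{prop:int} and~\ref{prop:ext}, with local
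uniqueness, therefore give the global solution.

The initial distance \(D_0\) from \(\bu\) to \((w^0,0)\) is \(O(B)\), and to
\((0,v^0)\) it is \(O(A)\). By \eqref{eq:lip}, the increments
\(O(T^{-1/4}\sfd_I)\) of \(\Delta Z_\pm\) are summable. Hence
\(|w-w^0|\lesssim B\) and \(|w|\lesssim A\) for \(\tau\ge\tau_0\). Together with
\eqref{eq:extpt} and \(|w^0|\lesssim A\), this proves the second bound in
\eqref{eq:main}.

\section{Decay and scattering}\label{sec:decay}
\subsection{Decay of the Klein--Gordon field}

So far we only know that \(|v|\lesssim\tau^{-1/2}\) in the interior. We first
make the bounds on \(V\) linear in \(B\). By Proposition~\ref{prop:unif}(d) and
\eqref{eq:sup}, for every \(f\),
\[
 \|fH\|_{L^2}\le CA_0B_0\sup_IK(f;\sigma),
\]
where \(C\) depends only on \(s\) and \(M_0\). We may assume that
\(\varepsilon_1\) was chosen small enough to absorb this term in \eqref{eq:K}.
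Then \(F_V=VH\) gives \(K_I(V)\lesssim BT^{2\beta}\), and the same holds for
each \(V_h\).

Now compare two boosts or translates of \(\bu\). By \eqref{eq:DH} and
\eqref{eq:lip}, \(\|\tilde V\Delta H\|_{L^2}\lesssim BT^{5\beta}D_0\). The same
absorption gives
\[
 K_I(\Delta V)\lesssim T^{5\beta}\bigl(K(\Delta V;\sigma_0)+BD_0\bigr).
\]
For boosts, this yields \(\|F_{V_h}\|_{L^2H^{3\gamma/4}}\lesssim BT^{5\beta}\).
For translates, \eqref{eq:transl} yields
\(\|F_{V_h-V_{h'}}\|_{L^2}\lesssim BT^{5\beta}|h-h'|^{3/4}\).

Say that \(f\) has \emph{size \(d\)} if, on every slab,
\[
 E_{\gamma/16}(f;\sigma)\le d,\qquad
 \|F_f\|_{L^2H^{\gamma/8}}\le dT^{\gamma/40}.
\]
Interpolation and \eqref{eq:E} show that \(V_h\) has size \(O(B)\), and that
\(V_h-V_{h'}\) has size \(O(B|h-h'|^{5/8})\).

Fix \(\varphi\in C_c^\infty(0,1)\) with integral \(1\). For \(0<\rho\le1\), put
\[
 \mathcal M_\rho f(\xi,\eta)=\int\varphi(z)f(\xi,\eta+\rho z)\,dz .
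\]

\begin{lemma}\label{lem:avg}
If \(f\) has size \(d\) and \(\xi\ge\eta\ge\tau_0\), then
\(|\mathcal M_\rho f(\xi,\eta)|\lesssim d(\rho\xi)^{-1/2}\).
\end{lemma}

\begin{proof}
Take \(d=1\), \(T=(\xi\eta)^{1/2}\), and \(I=[\log T,\log T+1]\).
If \(\rho\xi\le T\), use \eqref{eq:sup}. Otherwise the rectangle
\(\mathcal R=[\xi,\xi+\rho^{-1}]\times[\eta,\eta+\rho]\) lies in the slab.
Its \(\xi\)-segments have \(\sigma\)-length \(O((\rho\xi)^{-1})\). Write
\(Lf=Sf+R_+f\), and use \eqref{eq:sup} and \eqref{eq:flux}. On each such segment,
\begin{equation}\label{eq:seg}
 \int|f_\xi|\,d\xi'\lesssim T^{1/2}(\rho\xi)^{-1}+(\rho\xi)^{-1/2}
 \lesssim(\rho\xi)^{-1/2}.
\end{equation}
It therefore suffices to bound the mean of \(\mathcal M_\rho f\) over
\([\xi,\xi+\rho^{-1}]\). This mean equals
\[
 \iint_{\mathcal R}\varphi\Bigl(\frac{\eta'-\eta}\rho\Bigr)
 \bigl(\tau^{-2}F_f-4f_{\xi\eta}\bigr)\,d\xi'\,d\eta' .
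\]
For the second term, integrate by parts in \(\eta'\) and use \eqref{eq:seg}.

The first term is \(O(\iint_{\mathcal R}|F_f|\,d\sigma\,dy)\). In these
coordinates \(\mathcal R\) has area \(O(T^{-2})\), and its sections at fixed
\(\sigma\) have length \(O((\rho\xi)^{-1})\). We have
\(\|\Pi_{>T}F_f\|_{L^2}\lesssim1\) and
\(\|\Pi_{\le T}F_f\|_{L^2L^\infty}\lesssim T^{1/2}\). So the first term is
\(O(T^{-1}+T^{1/2}(\rho\xi)^{-1})\). This suffices because
\(T\le\rho\xi\le T^2\).
\end{proof}

Summing over dyadic \(\rho\le1\), we have
\[
 V=\mathcal M_1^2V+\sum_\rho(\mathcal M_{\rho/2}+\mathcal M_\rho)
 (\mathcal M_{\rho/2}-\mathcal M_\rho)V .
\]
The function \(\mathcal M_1V\) has size \(O(B)\). The function
\((\mathcal M_{\rho/2}-\mathcal M_\rho)V\) is an average of differences of
translates, so it has size \(O(B\rho^{5/8})\). Lemma~\ref{lem:avg} gives
\[
 |V|\lesssim B\xi^{-1/2}\sum_\rho\rho^{1/8}\lesssim B\xi^{-1/2}
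 \qquad(\xi\ge\eta\ge\tau_0).
\]
Reflection, the bound on \(\phi\), and \eqref{eq:extpt} complete the proof of
\eqref{eq:main}.

\subsection{Scattering}

$\bullet$ \emph{The wave field.}
For \(\xi\le\tau_0\), the line with \(\xi\) fixed lies in \(\mathcal E'\).
By Proposition~\ref{prop:ext}, \(\int|w_{\xi\eta}|\,d\eta\in L^2(d\xi)\) on this
range.

For \(\xi\ge\tau_0\), the part of the line in \(\mathcal E\) is controlled by
\(\mathcal W(w)\). On the rest, \(w_\xi=e^{-v/2}P^+(\sigma,\log\xi)/(2\xi)\).
By Proposition~\ref{prop:unif}(c), the oscillation of \(P^+\) over a slab is
\(O(T^{-\gamma/5})\) in \(L^2(\R)+L^\infty(\R)\). This is summable over slabs.
Both spaces embed in \(L^2([0,\infty);e^{-y}dy)\).

Thus \(w_\xi\) converges for almost every \(\xi\) as \(\eta\to\infty\), with a
majorant in \(L^2(d\xi)\). The same is true of \(w_\eta\) as \(\xi\to\infty\).
The two limits define \(w_\infty\), and dominated convergence gives the
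assertion for \(w\). In particular, \(\|\partial_{t,x}w\|_{L^2_x}\) is bounded.

$\bullet$ \emph{The Klein--Gordon field.}
We show that \((\Box+1)V\in L^1_tL^2_x\). In \(\mathcal E\), the Cartesian form
of \eqref{eq:gauge} gives
\[
 |(\Box+1)V|\lesssim|w_r||v_u|+|w_u||v_r|+|w_r||w_u| .
\]
Hence \(\iint_{\mathcal E}r^{1+4\alpha}|(\Box+1)V|^2<\infty\), and likewise in
\(\mathcal E'\). Where \(\xi,\eta\ge\tau_0\), we have \(t\le\tau^2\) and
\(V^2\lesssim t^{-1}\). Summing over unit slabs,
\[
 \iint t^{5/4}|(\Box+1)V|^2\,dt\,dx
 =\iint t^{5/4}\tau^{-2}V^2H^2\,d\sigma\,dy
 \lesssim\sum_IT^{-3/2}\|H\|_{L^2}^2<\infty .
\]
Cauchy--Schwarz in \(t\) proves the claim. So \(V\) converges in the energy norm
to a free solution \(V_\infty\).

Next, \(\partial_\eta Z_+=vw_\eta\). The integral of \(|vw_\eta|\) along the
line with \(\xi\) fixed and large is
\(O(\xi^{-1/2}+\sum_{T\gtrsim\xi^{1/2}}T^{-1/2+4\beta})\), which tends to zero.
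Since \(Z_+(0,x)\) converges as \(x\to+\infty\), \(Z_+\) tends to a constant as
\(\xi\to\infty\), uniformly in \(\eta\). The symmetric statement holds for
\(Z_-\). Thus \(\phi\) tends to a constant \(\phi_\infty\) as
\(\min\{\xi,\eta\}\to\infty\).

For fixed \(R\), the energy of \(V_\infty\) in \(\{|x|\ge t-R\}\) tends to zero,
by density and nonstationary phase. Also
\(\|V\partial_{t,x}\phi\|_{L^2_x}\lesssim t^{-1/2}\). Therefore
\(v=e^{-\phi/2}V\) converges in the energy norm to
\(v_\infty=e^{-\phi_\infty/2}V_\infty\). Theorem~\ref{thm:main} is proved.
\qed

\section{Optimality of the hypotheses}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
$\bullet$ \emph{The endpoint weight.}
Let \(\chi\) be smooth, equal to \(0\) on \((-\infty,1]\) and to \(1\) on
\([2,\infty)\). Put \(f(\xi)=-2a\chi(n^{-1}\log\xi)\) for \(\xi>0\), and
\(f=0\) otherwise. Then \((f(\xi),0)\) solves \eqref{eq:sys}. For
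\(s=\frac12\), it has \(A\lesssim an^{-1/2}\).

The linearization of the second equation at this solution is
\(4v_{\xi\eta}+v=-2f'v_\eta\). It is solved by \(e^{-f/2}U\), for any free
Klein--Gordon solution \(U\). Fix such a \(U\) with smooth data supported in
\([-1,1]\) and \(\limsup t^{1/2}|U(t,0)|=1\); stationary phase provides one.

Take the data of \((f,\mu U)\). For small \(\mu\) the solution is global by
Theorem~\ref{thm:main}, because \(w_0',w_1,v_0,v_1\) have compact support.
As \(\mu\to0\), smooth dependence on the data gives \(v/\mu\to e^{-f/2}U\)
locally uniformly. Hence \(\sup t^{1/2}|v|\ge\frac12e^a\mu\) for small \(\mu\),
while \(B\) is a fixed multiple of \(\mu\). Choosing \(a\) large, then \(n\)
large, then \(\mu\) small proves (i).

$\bullet$ \emph{Weights below \(\frac12\).}
Let \(z=t-x/2\), and try \(w=-at+W(z)\), \(v=Y(z)\). Then
\(Q_{01}(w,v)=\frac a2Y'\), and the system becomes linear:
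\[
 \tfrac34W''=\tfrac a2Y',\qquad \tfrac34Y''+Y=\tfrac a2Y' .
\]
For small \(a>0\), let \(\lambda\) be a root of
\(\frac34\lambda^2-\frac a2\lambda+1=0\). Then
\(\operatorname{Re}\lambda=a/3\) and \(|\lambda|^2=\frac43\). An exact solution is
\[
 Y=\Lambda\operatorname{Re}e^{\lambda(z-R)},\qquad
 W=\Lambda\operatorname{Re}\Bigl(\frac{2a}{3\lambda}e^{\lambda(z-R)}\Bigr).
\]
Choose \(a=R^{-\theta}\) with \(s+\frac12<\theta<1\). Multiply the data by a
cutoff at scale \(R\), equal to \(1\) on \([-R,R]\) and supported in
\([-\frac32R,\frac32R]\). On its support, all derivatives of \(Y\) and \(W\) are
\(O(\Lambda e^{-aR/12})\). The weighted \(H^k\) norm of the data is therefore
\(O(R^{s+1/2}(a+\Lambda e^{-aR/12}))\), which tends to zero as \(R\to\infty\).
If the solution exists up to time \(R\), finite propagation gives
\(v(R,0)=\Lambda\). This proves (ii).

$\bullet$ \emph{Blow-up.} With \(z=t-1\), set
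\[
 v=\frac{12x}{z^3},\qquad w=v+x\Bigl(\frac z4+\frac6z\Bigr).
\]
Then \(\Box(w-v)=v\), and
\[
 Q_{01}(w,v)=Q_{01}(w-v,v)=\frac{144x}{z^5}+\frac{12x}{z^3}=(\Box+1)v .
\]
So \((w,v)\) solves the system for \(t<1\). Cut off its data outside
\([-1,1]\). As long as it exists, the resulting solution agrees with \((w,v)\)
in \(|x|\le1-t\). Since \(|v_x(t,0)|=12(1-t)^{-3}\), it breaks down no later
than \(t=1\). This proves (iii).
\end{proof}

\end{document}
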